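\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{nb}{Remark}

\title{\textbf{A short proof of rigidity near non-isolated blow-up points
of the semilinear heat equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a blow-up solution of the Sobolev subcritical semilinear heat
equation, whose profile at the origin has order $m\ge 4$. The expansion of
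$u$ in similarity variables defines a formal power series. We show, in any
dimension, that this series and its gradient vanish at nearby blow-up
points $a$, up to errors smaller than any power of $|a|$. In the plane, the
Newton polygon of the series then gives a short proof of the rigidity
theorem of Merle and Zaag, in a sharper form. If blow-up points $a_n\neq0$
tend to the origin, then, in suitable coordinates and along a subsequence,
either $a_{n,1}$ is smaller than every power of $a_{n,2}$, or
$a_{n,1}\sim La_{n,2}^\beta$. Here $\beta>1$ is rational with denominator
at most $m/2$, and $L>0$ is a multiple root of a polynomial read from the
series. Logarithmic corrections never occur.
\end{abstract}

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{equ}
\partial_t u=\Delta u+|u|^{p-1}u,\qquad u(0)=u_0\in L^\infty(\R^N),
\end{equation}
in the subcritical range $p>1$, $(N-2)p<N+2$. No sign condition is imposed
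on $u_0$. Throughout, $u$ has a finite maximal time of existence $T$, and
$\cS$ is its blow-up set, made of the points $a$ where $|u(a,t)|\to\infty$
as $t\to T$.

\medskip

We want to describe $\cS$ near one of its accumulation points.
Vel\'azquez \cite{V92} restricted the directions from which such a point
can be approached. Under a non-degeneracy condition on the profile, the
regularity of continua of blow-up points was studied by Zaag
\cite{Z02,Z06} and by Ghoul, Nguyen and Zaag \cite{GNZ}. For the flatter
profiles and $N=2$, Merle and Zaag \cite{MZ} proved that neighboring
blow-up points obey one of finitely many laws. Their proof, the only one
known to us, is a long analysis of cases, with separate arguments for
profiles of order $4$ and of higher order. We replace it by a single
estimate.

\medskip

Following Giga and Kohn \cite{GK85}, set for $a\in\R^N$
\begin{equation}\label{defw}
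w_a(y,s)=(T-t)^{\frac1{p-1}}u(x,t),\qquad
y=\frac{x-a}{\sqrt{T-t}},\qquad s=-\log(T-t).
\end{equation}
Each $w_a$ solves
\begin{equation}\label{eqw}
\partial_sw=\Delta w-\tfrac12y\cdot\nabla w-G'(w),\qquad
G(w)=\frac{w^2}{2(p-1)}-\frac{|w|^{p+1}}{p+1}.
\end{equation}
Let $\rho(y)=(4\pi)^{-N/2}e^{-|y|^2/4}$ and $\kappa=(p-1)^{-1/(p-1)}$. We
write $\|\cdot\|_q$ for the norm of $L^q_\rho=L^q(\rho\,dy)$, and
$\|\cdot\|=\|\cdot\|_2$. The norm of $H^1_\rho$ is
$(\|g\|^2+\|\nabla g\|^2)^{1/2}$. From blow-up theory we use only three
classical facts.
\begin{itemize}
\item[(F1)] The functions $w_a$ are bounded, uniformly in $a$, $y$ and $s$
(Giga and Kohn \cite{GK87}; Giga, Matsui and Sasayama \cite{GMS}).
\item[(F2)] The energy $\int(\frac12|\nabla w_a|^2+G(w_a))\rho\,dy$ is a
nonincreasing function of $s$ (see \cite{GK85}).
\item[(F3)] If $a\in\cS$, then $w_a(\cdot,s)$ tends to $\kappa$ or to
$-\kappa$ as $s\to\infty$, locally uniformly (see \cite{GK89}).
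\end{itemize}

For a multi-index $\gamma\in\N^N$, define the Hermite polynomial
$h_\gamma=e^{-\Delta}y^\gamma$, the exponential series being finite. Thus
$h_\gamma(y)=\prod_ih_{\gamma_i}(y_i)$, with $h_0=1$, $h_1(\xi)=\xi$,
$h_2(\xi)=\xi^2-2$, and so on. We put
\[
H_\gamma(y,s)=e^{(1-\frac{|\gamma|}2)s}h_\gamma(y),\qquad
H[P]=\sum b_\gamma H_\gamma\quad\mbox{for a polynomial }
P=\sum b_\gamma x^\gamma .
\]
In the classification of Vel\'azquez \cite{V93} (see also Filippas and Kohn
\cite{FK}, Filippas and Liu \cite{FL}), a non-constant $w_a$ approaches
$\kappa$ either at the rate $1/s$ or at an exponential rate, labeled by an
even integer $m(a)\ge4$. As in \cite{MZ}, we study the second case, at
$a=0$. The hypothesis $m(0)=m\ge4$ means that
\begin{equation}\label{Am}
w_0=\kappa+H[B]+o\big(e^{(1-\frac m2)s}\big)
\quad\mbox{in }L^2_\rho\mbox{ as }s\to\infty,
\end{equation}
where $B$ is a nonzero, nonpositive, homogeneous polynomial of even degree
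$m\ge4$. It is assumed in all that follows.

\medskip

Let $\cA$ be the algebra of polynomials in $y$, $s$, $e^{s/2}$ and
$e^{-s/2}$. The functions $s^le^{-js/2}h_\gamma(y)$, with $l\in\N$,
$j\in\Z$ and $\gamma\in\N^N$, form a basis of $\cA$, which contains the
$H_\gamma$. We write $g=\cO_k$ if there is $l$ such that
$\|g(s)\|_q=O(s^le^{-ks/2})$ as $s\to\infty$, for all $q\in[2,\infty)$.

\begin{propo}[Expansion to all orders]\label{propexp}
For every integer $k\ge1$, there is $U\in\cA$ such that
$w_0=\kappa+U+\cO_k$.
\end{propo}

An element of $\cA$ is $\cO_k$ exactly when it only involves basis
functions with $j\ge k$. Hence the coefficient of $H_\gamma$ in $U$ depends
neither on $U$ nor on $k$, once $k\ge|\gamma|-1$. We call it the
\emph{Taylor coefficient} $c_\gamma$, and we set
\[
P_M(x)=\sum_{|\gamma|\le M}c_\gamma x^\gamma .
\]
By \eqref{Am}, $c_\gamma=0$ for $|\gamma|<m$, and $P_m=B$. When $N=2$, the
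numbers $C_{k,j}=c_{(k-j,j)}$ are the coefficients so named in \cite{MZ}.
Item (i) of the next theorem is the estimate from which everything else
follows.

\begin{thm}[Constraints on the Taylor expansion]\label{thtaylor}
$ $\\
(i) In any dimension and for every integer $M\ge m$,
\begin{equation}\label{key}
|P_M(a)|+|a|\,|\nabla P_M(a)|=O(|a|^{M+1})
\quad\mbox{as }a\to0,\ a\in\cS .
\end{equation}
(ii) Suppose that $N=2$ and that the origin is not isolated in $\cS$.
Choose the axes so that $a_n/|a_n|\to(0,1)$ for some sequence $a_n\to0$ in
$\cS\setminus\{0\}$. Then, in $L^q_\rho$ for all $q\in[2,\infty)$,
\begin{align}
w_0(y,s)=\kappa&+e^{(1-\frac m2)s}\sum_{j=0}^{m-2}
C_{m,j}h_{m-j}(y_1)h_j(y_2)\label{do}\\
&+e^{\frac{1-m}2s}\sum_{j=0}^{m}C_{m+1,j}h_{m+1-j}(y_1)h_j(y_2)
+O(se^{-\frac m2s}).\nonumber
\end{align}
If moreover $m=4$, then $C_{4,0}$, $C_{4,1}$, $C_{4,2}$ are not all zero,
$C_{4,0}\le0$, $C_{4,2}\le0$ and $C_{4,1}^2\le4C_{4,0}C_{4,2}$.
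\end{thm}

We come to the main result. For $N=2$ and $\beta>1$, let $\Gamma_\beta$ be
the set of pairs $(i,j)$ which minimize $\beta i+j$ among those with
$c_{(i,j)}\neq0$, and let
\[
Q_\beta(X)=\sum_{(i,j)\in\Gamma_\beta}c_{(i,j)}X^i .
\]
This is a nonzero polynomial, since distinct elements of $\Gamma_\beta$
have distinct $i$.

\begin{thm}[Laws followed by neighboring blow-up points]\label{thgeom}
Let $N=2$ and let $a_n=(a_{n,1},a_{n,2})\in\cS\setminus\{0\}$ tend to $0$.
Along a subsequence, the following holds.\\
(i) There is an orthonormal basis $(\omega,\omega^\perp)$ such that
$B(\omega)=0$ and $a_n\cdot\omega^\perp=o(a_n\cdot\omega)$.\\
(ii) After an orthogonal change of coordinates, $a_{n,1}\ge0$, $a_{n,2}>0$,
the expansion \eqref{do} is valid with the Taylor coefficients of the new
coordinates, and one of two cases occurs:
\begin{itemize}
\item[(a)] $a_{n,1}=o(a_{n,2}^D)$ for every $D>0$;
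\item[(b)] $a_{n,1}\sim La_{n,2}^\beta$, where $\beta>1$ is rational with
denominator at most $m/2$, and $L>0$ is a multiple root of $Q_\beta$, whose
degree is at most $m$.
\end{itemize}
In particular, either $a_{n,1}=o(a_{n,2}^2)$, or (b) holds with $\beta$ in
the finite set
\begin{equation}\label{finite}
\{1+l/d\;:\;l,d\in\N,\ 1\le l\le d\le m/2\}.
\end{equation}
(iii) Let $m=4$. In any coordinates where \eqref{do} holds, $\omega$ is
parallel to $(0,1)$, or else $C_{4,2}\neq0$, $C_{4,1}^2=4C_{4,0}C_{4,2}$
and $\omega$ is parallel to $(-2C_{4,2},C_{4,1})$. In the coordinates of
item (ii), we have $a_{n,1}=o(a_{n,2}^2)$, or $a_{n,1}\sim La_{n,2}^2$, or
$a_{n,1}\sim La_{n,2}^{3/2}$, with $L>0$.
\end{thm}

\begin{nb}
Proposition \ref{propexp} and item (ii) of Theorem \ref{thtaylor} are due
to Merle and Zaag \cite[Proposition 1 and Theorem 2]{MZ}. Theorem
\ref{thgeom} contains their main result \cite[Theorem 3]{MZ}, where the
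alternative is between $a_{n,1}=o(a_{n,2}^2)$ and
$a_{n,1}\sim La_{n,2}^\beta|\log a_{n,2}|^\alpha$, with finitely many
rational pairs $(\alpha,\beta)$, $0<\beta\le2$, and a polynomial equation
for $L$. We find in addition that $\alpha=0$ for all $m$, that the root is
multiple, that the denominator of $\beta$ is at most $m/2$, and that the
rigidity persists beyond $\beta=2$. No statement of \cite{MZ} is used in
our proofs.
\end{nb}

\begin{nb}
For $m=6$, the exponents below $2$ in \eqref{finite} are $4/3$, $3/2$ and
$5/3$, the values announced in \cite{MZ}. For every $m$ and every $\beta$
in \eqref{finite}, the number $(\beta-1)/2$ lies in the set $E_1\cup E_2$
of \cite[Section 5]{MZ}. Indeed, with $l/d$ in lowest terms, it suffices to
take $(k,j)=(m,0)$ and $(k',j')=(m+l,l+d)$ in the definition of that set.
\end{nb}

\medskip

Here is the idea. To every polynomial $P$ we attach an approximate solution
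$V[P]$, by a rule which commutes with changes of the blow-up point. Since
$w_0-\kappa$ is close to $V[P_K]$ for large $K$, the function $w_a-\kappa$
is close to $V[P_K(a+\cdot)]$. The growing modes of its linear part are
$e^sP_K(a)$ and $e^{s/2}\nabla P_K(a)\cdot y$. If \eqref{key} failed, they
would become dominant while still small, and would push the energy of $w_a$
below its limit $G(\kappa)$. No nonlinear term has to be computed. The
order of approximation being arbitrary, a crude Gronwall inequality
controls the error.

Moving the expansion from $0$ to $a$ and forbidding the growth of the
unstable modes is the strategy of \cite{MZ}, and the induction behind
Proposition \ref{propexp} also comes from there. Parametrizing an expansion
by its coefficients along the linear solutions is classical in normal form
theory: see Foias and Saut \cite{FS} and the survey \cite{FHS}. Expansions
at nearby singular points are also compared by Sun, Wang and Xue \cite{SWX}
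for mean curvature flow and, to all orders, by Franceschini and Zato\'n
\cite{FZ} for the obstacle problem. What we add is the translation
invariant construction of $V[P]$ and its combination with the Giga--Kohn
energy. This removes the case analysis of \cite{MZ}, as well as its use of
a Liouville theorem, a blow-up criterion, the uniform estimates of
\cite{KRZ} and the localization result of \cite{V92}.

\section{Expansion of the solution to all orders}\label{secexp}

In this section, we build $V[P]$ and establish Proposition \ref{propexp}.
The function $v_a=w_a-\kappa$ solves
\begin{equation}\label{eqv}
\partial_sv=\cL v+f(v),\qquad\cL=\Delta-\tfrac12y\cdot\nabla+1,
\end{equation}
with $f(v)=|\kappa+v|^{p-1}(\kappa+v)-\kappa^p-p\kappa^{p-1}v$. By (F1),
all the $v_a$ take their values in one bounded interval centered at $0$. We
cut $f$ off outside this interval, once and for all. Then $f$ is bounded
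and has a global Lipschitz constant $\Lambda$. It is smooth near $0$, with
$f(0)=f'(0)=0$.

Fix an integer $K\ge m$ and let $f_K$ be the Taylor polynomial of order $K$
of $f$ at $0$. Constants denoted by $C$ may depend on $u$ and $K$, whereas
$\Lambda$ is independent of $K$. For all real $X$ and $Y$,
\begin{equation}\label{fK}
|f(X)-f_K(X)|\le C|X|^{K+1},\qquad f_K(X)-f_K(Y)=(X-Y)\,\phi(X,Y),
\end{equation}
where $\phi$ is a polynomial with $\phi(0,0)=0$.

The $h_\gamma$ form an orthogonal basis of $L^2_\rho$, with
$\|h_\gamma\|^2=2^{|\gamma|}\gamma!$ and
$\cL h_\gamma=(1-\frac{|\gamma|}2)h_\gamma$. In particular
$(\partial_s-\cL)H[P]=0$. The semigroup $e^{\sigma\cL}$ preserves
positivity, and for $2\le q<\infty$,
\begin{equation}\label{hyper}
\|e^{\sigma\cL}\psi\|_q\le e^\sigma\|\psi\|_q\ \mbox{ if }\sigma\ge0,\qquad
\|e^{\sigma\cL}\psi\|_q\le e^\sigma\|\psi\|\ \mbox{ if }\sigma\ge\log(q-1).
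\end{equation}
The second bound is Nelson's hypercontractivity inequality \cite{N}; a
version of it was used for \eqref{equ} by Herrero and Vel\'azquez
\cite{HV}. By (F1) and parabolic regularity, $\nabla v_a$ and $\nabla^2v_a$
are bounded for $s\ge1-\log T$. So all the functions met below grow at most
polynomially in $y$, as do the derivatives we take. This justifies the
integrations by parts and the use of Duhamel's formula.

\subsection{Approximate solutions which commute with translations}

Set $\tau_ag(y,s)=g(y+ae^{s/2},s)$. By \eqref{defw}, $v_a=\tau_av_0$. The
map $\tau_a$ is an automorphism of the algebra $\cA$. The definition of
$h_\gamma$ gives $H[P](y,s)=e^s\,(e^{-e^{-s}\Delta}P)(ye^{-s/2})$. Since
$\Delta$ commutes with isometries, it follows that
\begin{equation}\label{equiv}
\tau_aH[P]=H[P(a+\cdot)],\qquad H[P](\Omega y,s)=H[P\circ\Omega](y,s)
\end{equation}
for $a\in\R^N$ and $\Omega$ orthogonal. In particular, hypothesis
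\eqref{Am} is preserved by orthogonal changes of coordinates.

Our basis of $\cA$ can also be written $s^le^{js/2}H_\gamma$, with $l\in\N$
and $j\in\Z$. Define a linear map $I:\cA\to\cA$ by
\begin{equation}\label{defI}
I(s^le^{js/2}H_\gamma)=\varphi(s)e^{js/2}H_\gamma,
\end{equation}
where $\varphi$ is the polynomial solution of
$\varphi'+\frac j2\varphi=s^l$, normalized by $\varphi(0)=0$ when $j=0$. It
has four properties.
\begin{itemize}
\item[(I1)] $(\partial_s-\cL)IU=U$ for all $U\in\cA$.
\item[(I2)] $I$ maps each space $e^{js/2}\R[y,s]$ into itself.
\item[(I3)] The coefficient of every $H_\gamma$ in $IU$ is zero.
\item[(I4)] $I\tau_a=\tau_aI$.
\end{itemize}
The first three are read from the definition. For the last one, note that
$\varphi$ does not depend on $\gamma$. So \eqref{defI} holds with any
$H[P]$ in place of $H_\gamma$, and \eqref{equiv} applies.

For a polynomial $P$ of degree at most $K$, we now set
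\[
V_0[P]=0,\qquad V_{n+1}[P]=H[P]+If_K(V_n[P]),\qquad V[P]=V_K[P],
\]
and we call $R[P]=(\partial_s-\cL)V[P]-f(V[P])$ the error in \eqref{eqv}.

\begin{lem}[Approximate solutions]\label{lemV}
$ $\\
(i) For all $a\in\R^N$, $\tau_aV[P]=V[P(a+\cdot)]$.\\
(ii) There is $C$, independent of $P$, such that whenever $s\ge1$ and
$\|H[P](s)\|\le\epsilon\le1$,
\[
\|(V[P]-H[P])(s)\|_{H^1_\rho}\le Cs^C\epsilon^2,\qquad
\|R[P](s)\|\le Cs^C\epsilon^{K+1}.
\]
\end{lem}

\begin{proof}
(i) This holds for each $V_n$ by induction, thanks to \eqref{equiv} and
(I4).

(ii) For $P=\sum_{|\gamma|\le K}b_\gamma x^\gamma$, put
$z_\gamma=b_\gamma e^{(1-|\gamma|/2)s}$. Then $H[P]=\sum z_\gamma h_\gamma$,
so that $|z|\le\|H[P](s)\|$. Say that a map $P\mapsto W[P]\in\cA$ has
\emph{order} $n$ if $W[P]$ is given by a polynomial in $(y,s,z)$,
independent of $P$, whose monomials all have degree at least $n$ in $z$.

The map $I$ preserves the order. Indeed, a monomial $z^\nu$ equals
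$b^\nu e^{js/2}$, where $j$ depends only on $\nu$. By (I2), for
$\pi\in\R[y,s]$ we have $I(z^\nu\pi)=z^\nu\tilde\pi$, with
$\tilde\pi\in\R[y,s]$ independent of $P$.

By induction and the identity in \eqref{fK}, each $V_n$ has order $1$ and
$V_{n+1}-V_n$ has order $n+1$. As $V_1=H$, the difference $V-H$ has order
$2$. By (I1),
\[
R=\big(f_K(V_{K-1})-f_K(V_K)\big)+\big(f_K(V)-f(V)\big).
\]
The first bracket has order $K+1$, and the second is bounded by
$C|V|^{K+1}$. Finally, an expression of order $n$ and its gradient in $y$
are bounded by $Cs^C(1+|y|)^C|z|^n$ when $s\ge1$ and $|z|\le1$. Both
estimates follow.
\end{proof}

\subsection{The expansion at the origin}

\begin{lem}[Linear equation]\label{lemlin}
Let $k\ge1$ and $l\ge0$ be integers. If $F=(\partial_s-\cL)g$ satisfies
$\|F(s)\|_q=O(s^le^{-ks/2})$ for all $q\in[2,\infty)$, then there is a
polynomial $P$ of degree at most $k+1$ such that
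$\|(g-H[P])(s)\|_q=O(s^{l+1}e^{-ks/2})$ for all $q\in[2,\infty)$.
\end{lem}

\begin{proof}
Write $g=\sum g_\gamma(s)h_\gamma$. For $|\gamma|\le k+1$, the derivative
of $e^{(|\gamma|/2-1)s}g_\gamma$ is $O(s^le^{(|\gamma|-2-k)s/2})$, which
decays exponentially. Integrating from $s$ to $\infty$ gives
$g_\gamma=b_\gamma e^{(1-|\gamma|/2)s}+O(s^le^{-ks/2})$ for some
$b_\gamma$. These numbers define $P$. On the span of the other modes,
$\cL\le-k/2$, so Duhamel's formula bounds that part of $g$ by
$O(s^{l+1}e^{-ks/2})$ in $L^2_\rho$. This settles $q=2$. For $q>2$, take
$\sigma=\log(q-1)$ and $\tilde g=g-H[P]$, and apply \eqref{hyper} to
\[
\tilde g(s)=e^{\sigma\cL}\tilde g(s-\sigma)
+\int_0^\sigma e^{\sigma'\cL}F(s-\sigma')\,d\sigma' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propexp}]
Since $|f(v_0)|\le\Lambda|v_0|$, the comparison principle gives
$|v_0(s)|\le e^{\Lambda\sigma}e^{\sigma\cL}|v_0(s-\sigma)|$. With
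\eqref{Am} and \eqref{hyper}, we obtain
\begin{equation}\label{vq}
\|v_0(s)\|_q=O(e^{(1-\frac m2)s})\quad\mbox{for all }q\in[2,\infty).
\end{equation}
In particular $v_0=\cO_1$, which is the case $k=1$, with $U=0$.

Suppose that $v_0=U+\cO_k$, with $U\in\cA$ and $1\le k\le K-2$. Then
$U=\cO_1$, so \eqref{fK} and H\"older's inequality give
$f(v_0)-f_K(U)=\cO_{k+1}$. By (I1), Lemma \ref{lemlin} applies to
$v_0-If_K(U)$ and yields
\begin{equation}\label{step}
v_0=H[P]+If_K(U)+\cO_{k+1}
\end{equation}
for some $P$ of degree at most $k+2$. As $K$ is arbitrary, the proposition
follows by induction.
\end{proof}

We record two consequences. By (I3) and the definition of the Taylor
coefficients, the polynomial in \eqref{step} is $P_{k+2}$. It may be
replaced by $P_K$, because $H[P_K-P_{k+2}]=\cO_{k+1}$. Starting from $U=0$
and using \eqref{step} repeatedly, we get
$v_0=V_n[P_K]+\cO_{\min(n+1,K-1)}$ for all $n$. Thus
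\begin{equation}\label{approx}
v_0=V[P_K]+\cO_{K-1}.
\end{equation}
Next, \eqref{vq} gives $\|f(v_0(s))\|_q=O(e^{(2-m)s})=O(e^{-ms/2})$, since
$m\ge4$. Lemma \ref{lemlin}, with $k=m$ and $l=0$, then shows that
\begin{equation}\label{second}
\|(v_0-H[P_{m+1}])(s)\|_q=O(se^{-\frac m2s})
\quad\mbox{for all }q\in[2,\infty).
\end{equation}

\section{Rigidity of the Taylor coefficients}\label{sectaylor}

We turn to Theorem \ref{thtaylor}. The fact that $a$ is a blow-up point
enters only through the following inequality.

\begin{lem}[Energy constraint]\label{lemE}
There is $C$ such that for all $a\in\cS$ and $s\ge1-\log T$,
\[
\|v_a(s)\|^2-\|\nabla v_a(s)\|^2\le C\int|v_a(y,s)|^3\rho\,dy .
\]
\end{lem}

\begin{proof}
By (F1), (F3) and dominated convergence, $\int G(w_a)\rho\,dy$ tends to
$G(\pm\kappa)=G(\kappa)$. By (F2), the energy of $w_a$ is therefore at
least $G(\kappa)$ at all times. Since $G'(\kappa)=0$ and $G''(\kappa)=-1$,
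we have $G(\kappa+v)\le G(\kappa)-\frac12v^2+C|v|^3$ for bounded $v$.
Inserting this in the energy gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtaylor}]
There are four steps:\\
- Step 1 reduces item (i) to a bound on the growing modes at $a$.\\
- Step 2 shows that if this bound fails, these modes dominate $v_a$ at some
time.\\
- Step 3 excludes this with Lemma \ref{lemE}.\\
- Step 4 derives item (ii).

\bigskip

\textbf{Step 1: The growing modes at a neighboring point}

Given $M\ge m$, put $\lambda=2\Lambda+3$ and fix an integer
$K\ge\lambda M+3$. Let $a\in\cS$, with $r=|a|>0$ small. Constants do not
depend on $a$, and $o(\cdot)$ refers to $r\to0$. Define $s_0$ by
$e^{-s_0/2}=r$, and let $P=P_K(a+\cdot)$. Then
\[
H[P]=\sum_{|\gamma|\le K}\frac{\partial^\gamma P_K(a)}{\gamma!}\,
e^{(1-\frac{|\gamma|}2)s}h_\gamma ,
\]
and the terms with $|\gamma|\le1$ add up to
\[
\ell(y,s)=e^sP_K(a)+e^{s/2}\nabla P_K(a)\cdot y .
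\]
As $P_K$ has no term of degree less than $4$, we have
$r^{|\gamma|-2}|\partial^\gamma P_K(a)|\le Cr^2$ for all $\gamma$. So every
coefficient of $H[P](s_0)$ is $O(r^2)$. Those with $|\gamma|\ge2$ do not
grow with $s$. Hence
\begin{equation}\label{stable}
\|\ell(s_0)\|\le Cr^2,\qquad
\|(H[P]-\ell)(s)\|_{H^1_\rho}\le Cr^2\quad\mbox{for all }s\ge s_0 .
\end{equation}
Note also that
\begin{equation}\label{ell}
\|\ell(s)\|^2=e^{2s}P_K(a)^2+2e^s|\nabla P_K(a)|^2\ge2\|\nabla\ell(s)\|^2 .
\end{equation}
It is enough to prove that, for $r$ small,
\begin{equation}\label{goal}
\|\ell(Ms_0)\|\le r .
\end{equation}
Indeed, \eqref{goal} and \eqref{ell} give $|P_K(a)|\le r^{2M+1}$ and
$|\nabla P_K(a)|\le r^{M+1}$. Since $P_K-P_M$ has only terms of degree at
least $M+1$, this implies \eqref{key}.

Assume then that \eqref{goal} fails along a sequence of points $a\in\cS$
tending to $0$. By \eqref{stable}, there is $s_1\in(s_0,Ms_0)$ with
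$\|\ell(s_1)\|=r$. By \eqref{ell}, $\|\ell(s)\|$ is nondecreasing and
$e^{-s}\|\ell(s)\|$ is nonincreasing. Therefore, for $r$ small,
\begin{equation}\label{window}
\|H[P](s)\|\le3r\ \mbox{ on }[s_0,s_1+1],\qquad
r\le\|\ell(s)\|\le3r\ \mbox{ on }[s_1,s_1+1].
\end{equation}

\bigskip

\textbf{Step 2: Comparison with the approximate solution}

Let $g=v_a-V[P]$. By item (i) of Lemma \ref{lemV},
$g=\tau_a(v_0-V[P_K])$. At time $s_0$, $\tau_a$ is the translation by the
unit vector $b=a/r$. For any $\psi$, the Cauchy--Schwarz inequality gives
\[
\|\psi(\cdot+b)\|^2=\int\psi(y)^2e^{\frac{b\cdot y}2-\frac14}\rho(y)\,dy
\le C\|\psi\|_4^2 .
\]
So \eqref{approx} implies $\|g(s_0)\|\le Cs_0^Cr^{K-1}$. By \eqref{window}
and item (ii) of Lemma \ref{lemV}, we also have
$\|R[P](s)\|\le Cs_0^Cr^{K+1}$ on $[s_0,s_1+1]$.

The equation for $g$ is $\partial_sg=\cL g+f(v_a)-f(V[P])-R[P]$. We
multiply it by $2g\rho$, integrate, and use the Lipschitz bound on $f$:
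\[
\frac d{ds}\|g\|^2+2\|\nabla g\|^2\le\lambda\|g\|^2+\|R[P]\|^2 .
\]
The interval $[s_0,s_1+1]$ has length at most $Ms_0$, and
$e^{\lambda Ms_0}=r^{-2\lambda M}$. On this interval, Gronwall's lemma and
the choice of $K$ thus give
\[
\|g(s)\|^2+2\int_{s_0}^s\|\nabla g(\sigma)\|^2d\sigma
\le Cs_0^C\,r^{2K-2-2\lambda M}\le Cs_0^Cr^4 .
\]
Hence $\|g(s_2)\|_{H^1_\rho}\le Cs_0^Cr^2$ for some $s_2\in[s_1,s_1+1]$.
Now write
\[
v_a=\ell+\zeta,\qquad\zeta=g+(V[P]-H[P])+(H[P]-\ell).
\]
The last two terms of $\zeta$ are estimated by Lemma \ref{lemV} and by
\eqref{stable}. Since $s_0=2|\log r|$, we conclude that
\[
\|\zeta(s_2)\|_{H^1_\rho}\le Cs_0^Cr^2=o(r).
\]

\bigskip

\textbf{Step 3: Contradiction with the energy constraint}

All functions are now taken at time $s_2$. By \eqref{ell} and
\eqref{window},
\[
\|v_a\|^2-\|\nabla v_a\|^2=\|\ell\|^2-\|\nabla\ell\|^2+o(r^2)
\ge\tfrac12r^2+o(r^2).
\]
On the other hand, $v_a^2\le2\ell^2+2\zeta^2$, and
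$\|\ell\|_4\le C\|\ell\|$ because $\ell$ is affine. With (F1), this gives
\[
\int|v_a|^3\rho\,dy\le2\|v_a\|\,\|\ell\|_4^2
+2\|v_a\|_{L^\infty}\|\zeta\|^2=o(r^2).
\]
These two estimates contradict Lemma \ref{lemE}. So \eqref{goal} holds, and
item (i) is proved.

\bigskip

\textbf{Step 4: Cancelations in the first two orders}

Let $a_n\to0$ in $\cS\setminus\{0\}$, with $a_n/|a_n|\to\omega$. Call
$\tilde B=P_{m+1}-P_m$ the homogeneous part of degree $m+1$. By Euler's
identity, $\tilde B=x\cdot\nabla P_{m+1}-mP_{m+1}$. Applying \eqref{key}
with $M=m$ and with $M=m+1$, we find
\[
|B(a_n)|+|a_n|\,|\nabla B(a_n)|=O(|a_n|^{m+1}),\qquad
\tilde B(a_n)=O(|a_n|^{m+2}).
\]
By homogeneity,
\begin{equation}\label{direction}
B(\omega)=0,\qquad\nabla B(\omega)=0,\qquad\tilde B(\omega)=0 .
\end{equation}
For $N=2$ and $\omega=(0,1)$, this says that
$C_{m,m}=C_{m,m-1}=C_{m+1,m+1}=0$. So \eqref{second} becomes \eqref{do}. If
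$m=4$, then
\begin{equation}\label{defA}
B(x)=x_1^2A(x),\qquad A(x)=C_{4,0}x_1^2+C_{4,1}x_1x_2+C_{4,2}x_2^2 .
\end{equation}
Like $B$, the quadratic form $A$ is nonzero and nonpositive. This is the
last assertion of item (ii).
\end{proof}

\section{Rigidity of the blow-up set for all $m\ge4$}\label{secgeom}

Theorem \ref{thgeom} follows from \eqref{key} by the classical Newton
polygon argument. The equation plays no further role.

\begin{proof}[Proof of Theorem \ref{thgeom}]
We determine in turn the direction of approach, the power law and its
constants, and we end with the case $m=4$.

\bigskip

\textbf{Step 1: The direction}

Extract a subsequence such that $a_n/|a_n|\to\omega$. Then
\eqref{direction} gives item (i). Rotate the axes so that $\omega=(0,1)$.
After a further extraction, and a reflection in $x_1$ if needed, the
coordinates $\xi_n=a_{n,1}$ and $\eta_n=a_{n,2}$ satisfy
\[
0\le\xi_n<\eta_n<1,\qquad\xi_n=o(\eta_n).
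\]
By Theorem \ref{thtaylor}, both \eqref{key} and \eqref{do} hold in these
coordinates.

\bigskip

\textbf{Step 2: The power law}

Suppose that case (a) fails. Then, along a subsequence,
$\xi_n\ge\eta_n^D$ for some integer $D\ge1$. Set $M=Dm$ and
\[
Z=\{(i,j):i+j\le M,\ c_{(i,j)}\neq0\},\qquad
\mu_n=\max_{(i,j)\in Z}\xi_n^i\eta_n^j .
\]
Since $B\neq0$, the set $Z$ contains a pair $(i_0,m-i_0)$. Hence
$\mu_n\ge\xi_n^m\ge\eta_n^M$. Extracting again, we may assume that
$\xi_n^i\eta_n^j/\mu_n\to\theta_{i,j}\in[0,1]$ for each $(i,j)\in Z$. One
of these limits equals $1$, so the set $\Gamma$ of pairs with
$\theta_{i,j}>0$ is not empty. By \eqref{key}, $P_M(a_n)$ and
$\xi_n\partial_1P_M(a_n)$ are $O(\eta_n^{M+1})=o(\mu_n)$. Dividing by
$\mu_n$, we obtain in the limit
\begin{equation}\label{balance}
\sum_{(i,j)\in\Gamma}c_{(i,j)}\theta_{i,j}=0,\qquad
\sum_{(i,j)\in\Gamma}i\,c_{(i,j)}\theta_{i,j}=0 .
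\end{equation}
The first identity forces $\Gamma$ to contain two distinct pairs $(i,j)$
and $(i',j')$. Then $\xi_n^{i-i'}\eta_n^{j-j'}$ has a finite positive
limit. As $\eta_n\to0$, this requires $i\neq i'$. Therefore
\[
\xi_n\sim L\eta_n^\beta\quad\mbox{with }L>0
\mbox{ and }\beta=\frac{j'-j}{i-i'}\in\mathbb Q .
\]
From $\eta_n^D\le\xi_n=o(\eta_n)$, we get $1<\beta\le D$.

\bigskip

\textbf{Step 3: The constant and the exponent}

Let $(i,j)\in\Gamma_\beta$. Since $i+j\ge m$, comparison with
$(i_0,m-i_0)$ gives
\[
(\beta-1)i+m\le\beta i+j\le(\beta-1)i_0+m\le\beta m\le M .
\]
Thus $\Gamma_\beta\subset Z$, and $\deg Q_\beta\le i_0\le m$. Because
$\xi_n^i\eta_n^j\sim L^i\eta_n^{\beta i+j}$ for every pair, it follows that
$\Gamma=\Gamma_\beta$, and that $\theta_{i,j}/L^i$ is a positive constant
on $\Gamma$. So \eqref{balance} reads
\[
Q_\beta(L)=0,\qquad LQ_\beta'(L)=0,
\]
and $L$ is a multiple root of $Q_\beta$.

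A polynomial with one or two terms has no nonzero multiple root, so
$Q_\beta$ has at least three terms. Let $d$ be the denominator of $\beta$
in lowest terms. As $\beta i+j$ is constant on $\Gamma_\beta$, the
exponents in $Q_\beta$ differ by multiples of $d$. Hence
$2d\le\deg Q_\beta\le m$, and we are in case (b). If $\beta\le2$, then
$\beta$ belongs to \eqref{finite}. If $\beta>2$, then $\xi_n=o(\eta_n^2)$,
as in case (a). Item (ii) is proved.

\bigskip

\textbf{Step 4: The case $m=4$}

The set \eqref{finite} is now $\{3/2,2\}$, which gives the three laws of
item (iii). For the direction, take any coordinates where \eqref{do}
holds, so that $B=x_1^2A$ as in \eqref{defA}. If $\omega_1\neq0$, then
$A(\omega)=0$. Since $A$ is semidefinite, $\omega$ lies in its kernel. So
$C_{4,1}^2=4C_{4,0}C_{4,2}$ and $C_{4,1}\omega_1+2C_{4,2}\omega_2=0$. If
$C_{4,2}$ were zero, we would get $C_{4,1}=0$, then $C_{4,0}=0$ from
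$A(\omega)=0$, against $B\neq0$. Thus $C_{4,2}\neq0$, and $\omega$ is
parallel to $(-2C_{4,2},C_{4,1})$.
\end{proof}

\begin{nb}
When $m=4$ and $\beta=3/2$, Step 3 shows that the exponents in $Q_\beta$
are $0$, $2$, $4$ and that $i_0=4$. So
$Q_\beta=C_{4,0}X^4+C_{5,3}X^2+C_{6,6}$. The equation $Q_\beta'(L)=0$ gives
the value $L^2=-C_{5,3}/(2C_{4,0})$ found in \cite{MZ}, and $Q_\beta(L)=0$
adds the relation $C_{5,3}^2=4C_{4,0}C_{6,6}$.
\end{nb}

\end{document}
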